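# A short proof of generic finiteness for minimal surfaces of bounded index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Carlotto's finiteness theorem for minimal surfaces of bounded Morse index in 3-manifolds of positive scalar curvature. The difficulty in that theorem is that no area bound is assumed. We obtain one by evaluating the second variation on $I+1$ explicit cone functions. No laminations, blow-ups or surgery are needed.

## 1. Introduction

Throughout, $(N,g)$ is a closed orientable 3-manifold with scalar curvature $R>0$. Let $\mathcal I(I)$ be the set of closed embedded minimal surfaces in $N$, one-sided or two-sided, of Morse index at most $I$. The metric is *bumpy* if no closed embedded minimal surface has a nontrivial Jacobi field. It is *strongly bumpy* if the same holds for immersed surfaces.

**Theorem 1.** *If $g$ is bumpy, then either $\mathcal I(I)$ is finite for every $I\ge 0$, or $N$ contains an embedded minimal $\mathbb{RP}^2$. If $g$ is strongly bumpy, then every $\mathcal I(I)$ is finite.*

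These are Theorems 1.2 and 1.5 of Carlotto [1]. We deduce them from the following estimate, which does not require bumpiness.

**Theorem 2.** *There is $\Lambda=\Lambda(N,g,I)$ such that every connected $M\in\mathcal I(I)$ satisfies*
$$\operatorname{Area}(M)+\int_M|A|^2\le\Lambda .$$

### Previous results

Colding and Minicozzi [5] proved generic finiteness under area and genus bounds. Li and Zhou [9] treated bounded index when $\mathrm{Ric}>0$. I know three routes to Theorem 1.

* Carlotto [1] passes to a limit lamination. He uses a removable singularity theorem for laminations, a case analysis of the leaves, the Fischer-Colbrie–Schoen classification, a Schoen–Yau radius estimate and local minimal foliations.
* Chodosh, Ketover and Maximo [3] prove area and genus bounds, equivalent to Theorem 2. They use limit laminations, a blow-up analysis by induction on the index, and surgery.
* Meeks and Pérez [10] derive such bounds from their hierarchy structure theorem for surfaces of finite index.

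These are the proofs with which I compare; I have not been able to search the literature.

### What is new

The contribution is the proof of Theorem 2, which replaces the structure theory above by a direct computation. Let $\Phi(r)$ be the largest integral of $\frac12(R+|A|^2)$ over an intrinsic ball of radius $r$. The proof has three steps.

1. By Gauss–Bonnet, a cone function over a ball where this integral is large has very negative second variation.
2. By ball packing, $\Phi(3r/2)\le C(1+\Phi(r))^2$.
3. Consequently, cones chosen at widely separated values of $\Phi$ are almost orthogonal for the second variation, and each contributes to the index.

For two-sided surfaces this is the whole proof. It uses no curvature estimate and no convergence of surfaces, and it gives the explicit bound $\Lambda=(C(I+1))^{4^I}$. One-sided surfaces need one additional pigeonhole argument.

Step 1 is an idea of Pogorelov [11], developed in [2, 6]. The function $\Phi$ is Lévy's concentration function, and choosing test functions according to a measure is in the spirit of Korevaar's eigenvalue bounds. The pigeonhole argument is modelled on the Grushin–Palamodov theorem that $\mathbb R^3$ contains no uncountable family of disjoint tame Möbius bands. The deduction of Theorem 1 in Section 5 uses standard arguments (compare [5, 13]).

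## 2. Notation and quoted results

Rescale $g$ so that $N$ has sectional curvature at most $1$ and injectivity radius greater than $1$. Constants $C,C_0,C_1\geq 1$ depend only on $(N,g)$, and $C$ may change from line to line.

Let $M\subset N$ be a connected closed embedded minimal surface. Write $d$ for its **intrinsic** distance, $B_r(p)$ for its open intrinsic balls, $K$ for its Gauss curvature, and $|\cdot|$ for area. Every ball $B_1(p)$ is two-sided. Indeed, it lies in the intersection of $M$ with an open ambient unit ball, and a properly embedded surface in a simply connected 3-manifold is two-sided.

Put
$$W=|A|^2+\mathrm{Ric}(\nu,\nu),\qquad V=\tfrac12(R+|A|^2),\qquad \mu(E)=\int_EV .$$
None of these depends on the sign of the unit normal $\nu$. The Gauss equation and $\min_N R>0$ give
$$W=V-K,\qquad 1+|K|+|W|\le C_0V. \tag{1}$$
To prove Theorem 2 it suffices to bound $\mu(M)$.

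The index of $M$ is the largest dimension of a space of Lipschitz normal fields on which
$$Q(X,Y)=\int_M\langle\nabla^\perp X,\nabla^\perp Y\rangle-W\langle X,Y\rangle$$
is negative definite. An open set is *stable* if $Q(X,X)\ge0$ for all $X$ compactly supported in it.

Besides textbook Riemannian geometry and elliptic theory, we use three classical results.

**(A) The Fiala–Hartman inequality** ([7, 8, 14]; see also [2, §1]). *On a complete orientable Riemannian surface, the length $\ell(t)$ of $\{d(p,\cdot)=t\}$ satisfies, for almost every $t>0$,*
$$\ell(t)\le\int_0^t\Big(2\pi\chi(B_s(p))-\int_{B_s(p)}K\Big)\,ds .$$

This is the first variation of length combined with Gauss–Bonnet; the cut locus contributes with a favourable sign. It is often stated for noncompact surfaces, and the closed case follows. For $t<\max d(p,\cdot)$, delete a farthest point and complete the metric near it. Beyond that range, both $\ell$ and the integrand vanish.

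**(B) Schoen's estimate** [12]. *If $B_1(x)\subset M$ is two-sided and stable, then $|A|(x)\le C$.*

**(C) Compactness with bounded area** (Choi–Schoen [4], White [15]). *Let $M_i\subset N$ be connected closed embedded minimal surfaces with uniformly bounded area and $\int|A|^2$. Then a subsequence converges as varifolds to $k\Sigma$, where $k\geq1$ is an integer and $\Sigma$ is a connected closed embedded minimal surface. Away from a finite set $Y\subset\Sigma$, the $M_i$ are locally unions of $k$ disjoint normal graphs tending smoothly to zero. If $k=1$, one can take $Y=\emptyset$.*

The same statement with an index bound in place of the bound on $\int|A|^2$ is [13, Theorem 2.3], and either version suffices here. Both assume an area bound, and we use (C) only after proving Theorem 2.

## 3. The main estimate

Define
$$\Phi(r)=\max_{p\in M}\mu(B_r(p)).$$
Distance circles have zero area, so $\mu(B_r(p))$ is continuous in $(p,r)$. Hence $\Phi$ is continuous and nondecreasing, with $\Phi(0)=0$ and $\Phi(r)=\mu(M)$ for $r>\operatorname{diam}M$.

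If $B_r(p)$ is two-sided, choose a unit normal $\nu$ on it and define the *cone*
$$X_{p,r}=f\nu,\qquad f=\Big(1-\frac{d(p,\cdot)}r\Big)_+ .$$
Extended by zero, this is a Lipschitz normal field on $M$ with $|X_{p,r}|\le1$ and $|\nabla^\perp X_{p,r}|\le1/r$.

**Lemma 3.** *If $B_r(p)$ is two-sided, then*
$$\frac{2|B_r(p)|}{r^2}+\int_MKf^2\le4\pi \tag{2}$$
*and*
$$Q(X_{p,r},X_{p,r})\le4\pi-\tfrac19\,\mu(B_{2r/3}(p)). \tag{3}$$

*Proof.* The ball is orientable, so (A) applies for $t<r$, after lifting the ball to the orientation cover of $M$ if necessary. Balls are connected, so $\chi(B_s(p))\le2$, and therefore
$$\ell(t)\le4\pi t-\int_MK\,(t-d(p,\cdot))_+ .$$
Integrating over $0<t<r$ gives
$$|B_r(p)|\le2\pi r^2-\tfrac12\int_MK\,(r-d(p,\cdot))_+^2,$$
which is (2). By (1) and (2),
$$Q(X_{p,r},X_{p,r})=\frac{|B_r(p)|}{r^2}+\int_MKf^2-\int_MVf^2\le4\pi-\int_MVf^2 .$$
Since $f\ge1/3$ on $B_{2r/3}(p)$, this gives (3). ∎

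**Lemma 4.** *For all $p\in M$ and $r>0$, with $\bar r=\min(r,1)$,*
$$\bar r^{\,2}\le|B_r(p)|\le C(1+\Phi(r))\,\bar r^{\,2}, \tag{4}$$
$$\Phi(3r/2)\le C(1+\Phi(r))^2. \tag{5}$$

*Proof.* For $r\le1$, the upper bound in (4) follows from (2) and $|K|\le C_0V$. For $r\geq1$, it follows from $1\le C_0V$.

The lower bound is the usual monotonicity argument, and it suffices to treat $r\le1$. Let $\rho$ be the ambient distance from $p$, so that $\rho\le r$ on $B_r(p)$. Hessian comparison and minimality give $\Delta_M(1-\cos\rho)\ge2\cos\rho$ there. By the divergence theorem and the coarea formula,
$$2\cos r\,|B_r(p)|\le\sin r\,\frac{d}{dr}|B_r(p)|\qquad\text{for a.e. }r\le 1.$$
Thus $|B_r(p)|/\sin^2r$ is nondecreasing, and $|B_r(p)|\ge\pi\sin^2r\ge r^2$.

To prove (5), take a maximal set of points $x_1,\dots,x_n\in B_{5r/6}(p)$ with mutual distances at least $r/3$. The balls $B_{r/6}(x_a)$ are disjoint and lie in $B_r(p)$, so (4) gives $n\le C(1+\Phi(r))$.

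Every point of $B_{3r/2}(p)$ is within $2r/3$ of a point of $B_{5r/6}(p)$, and hence lies in some $B_r(x_a)$. Therefore $\mu(B_{3r/2}(p))\le n\,\Phi(r)$, which proves (5). ∎

**Proposition 5.** *Suppose that $M$ has index at most $I$ and that every ball of radius $3s/2$ in $M$ is two-sided. Then $\Phi(s)\le(C(I+1))^{4^I}$.*

*Proof.* By (1), (4) and (5), there is $C_1$ such that, whenever $\Phi(r)\ge1$, every ball $B$ of radius $3r/2$ satisfies
$$\frac{|B|}{r^2}+\int_B|W|\le C_1\Phi(r)^2. \tag{6}$$
Define an increasing sequence by
$$m_0=360\pi,\qquad m_{j+1}=\big(10(I+1)\,C_1m_j^2\big)^2 .$$
Then $m_I\le(C(I+1))^{4^I}$, so it suffices to show that $\Phi(s)<m_I$.

Suppose not. By continuity of $\Phi$, there are radii $0<r_0<\dots<r_I\le s$ and points $p_j$ with
$$\mu(B_{r_j}(p_j))=\Phi(r_j)=m_j .$$
Let $X_j=X_{p_j,\,3r_j/2}$. By (3),
$$Q(X_j,X_j)\le4\pi-\frac{m_j}9\le-\frac{m_j}{10}.$$

Now let $i<j$. Both $X_i$ and $X_j$ have length at most $1$ and derivative at most $1/r_i$, and $X_i$ vanishes outside $B_{3r_i/2}(p_i)$. So (6) gives
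$$|Q(X_i,X_j)|\le C_1m_i^2\le\frac{\sqrt{m_j}}{10(I+1)} .$$

Consider the symmetric $(I+1)\times(I+1)$ matrix with entries $Q(X_i,X_j)/\sqrt{m_im_j}$. Its diagonal entries are at most $-\frac1{10}$, and its other entries have absolute value at most $\frac1{10(I+1)}$. By diagonal dominance it is negative definite. Hence $M$ has index at least $I+1$, a contradiction. ∎

If $M$ is two-sided, taking $s>\operatorname{diam}M$ proves Theorem 2.

## 4. One-sided surfaces

For every connected $M\in\mathcal I(I)$, Proposition 5 applies with $s=2/3$, because unit balls are two-sided. Iterating (5) then bounds $\Phi(r)$ in terms of $N,g,I$ and $r$. The next lemma therefore completes the proof of Theorem 2.

**Lemma 6.** *Every connected $M\in\mathcal I(I)$ has intrinsic diameter at most $C(I+1)$.*

*Proof.* Fix an even integer $D>72\pi C_0$. We may assume $\operatorname{diam}M\ge4D$. Along a minimizing geodesic realizing the diameter, mark points at spacing $4D$. The balls $B_{2D}(p)$ about the marked points are disjoint, so at most $I$ of them are unstable. It suffices to bound the number of stable ones in terms of $(N,g)$.

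*Step 1: each stable ball contains a short loop that reverses the normal.* Let $B_{2D}(p)$ be one of the stable balls. The ball $B_D(p)$ contains $D/2$ disjoint unit balls centred on the geodesic. By (1) and (4),
$$\mu(B_D(p))\ge \frac{D}{2C_0}>36\pi .$$
If $B_{3D/2}(p)$ were two-sided, (3) would contradict stability. So it contains a loop that reverses the normal.

Cut this loop into arcs of length at most $D$, and join their endpoints to $p$ by minimizing geodesics. At least one of the resulting triangles reverses the normal. Parametrize it as a $4D$-Lipschitz loop
$$\gamma_p:\mathbb R/\mathbb Z\to B_{3D/2}(p).$$

*Step 2: these loops are separated in the uniform distance.* Let $x$ be a point of $\gamma_p$. Every unit ball centred in $B_1(x)$ is two-sided and lies in $B_{2D}(p)$, so (B) gives $|A|\le C$ on $B_1(x)$. Thus an intrinsic neighbourhood of $x$ of uniform size is a graph with uniformly bounded $C^2$ norm.

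It follows that there are $\delta\in(0,\frac12)$ and $\varepsilon>0$, depending only on $(N,g)$, such that the normal exponential map sends
$$\{v\in (T_yM)^\perp:\ y\in B_\delta(x),\ |v|<\delta\}$$
diffeomorphically onto an open set containing the ambient $\varepsilon$-ball about $x$.

Suppose that the loops of two different stable balls satisfy $d_N(\gamma_p(t),\gamma_q(t))<\varepsilon$ for all $t$. Then $\gamma_q(t)=\exp v(t)$ for a unique normal vector $v(t)$ of length less than $\delta$ based in $B_\delta(\gamma_p(t))$. By uniqueness, $v$ is continuous on $\mathbb R/\mathbb Z$. It never vanishes, because $M$ is embedded and $B_{2D}(p)\cap B_{2D}(q)=\emptyset$.

So $v(t)$ selects one of the two unit normal fields on the two-sided ball $B_\delta(\gamma_p(t))$. Evaluating that field at $\gamma_p(t)$ gives a continuous unit normal along the closed loop $\gamma_p$, contrary to Step 1. Hence any two of the loops are at uniform distance at least $\varepsilon$ in $N$.

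By Arzelà–Ascoli, the $4D$-Lipschitz loops in $N$ form a compact metric space. Its $\varepsilon$-separated subsets have cardinality bounded in terms of $(N,g)$, as required. ∎

## 5. Proof of Theorem 1

Let $g$ be bumpy, and suppose that $\mathcal I(I)$ is infinite. Every component of a member of $\mathcal I(I)$ is again a member, so there are pairwise distinct connected surfaces $M_i\in\mathcal I(I)$.

By Theorem 2 and (C), we may assume that $M_i\to k\Sigma$ and that $M_i\ne\Sigma$ for all $i$. Varifold convergence and the lower bound in (4) show that every neighbourhood of $\Sigma$ contains $M_i$ for large $i$.

**The multiplicity is at least two.** The minimal surface operator for normal graphs over $\Sigma$ maps small $C^{2,\alpha}$ sections of the normal bundle to $C^{0,\alpha}$ sections. Its linearization at zero is the Jacobi operator, which is invertible by bumpiness. By the inverse function theorem, $\Sigma$ is the only small minimal graph. This excludes $k=1$.

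**The limit is a sphere or a projective plane.** Let $\tilde\Sigma=\Sigma$ if $\Sigma$ is two-sided, and otherwise let $\tilde\Sigma$ be its connected two-sided double cover. Let $\nu$ be a unit normal on $\tilde\Sigma$, let $\tilde Y$ be the preimage of $Y$, and put $L=\Delta+W$.

Over compact subsets of the connected surface $\tilde\Sigma\setminus\tilde Y$, the sheets of $M_i$ are ordered by their heights $u_i^1<\dots<u_i^k$ in the direction $\nu$. The positive function $u_i^k-u_i^1$ solves a linear elliptic equation whose coefficients converge smoothly to those of $L$. Normalize it to equal $1$ at a fixed point. The Harnack inequality and Schauder estimates give a subsequential limit $w>0$ with $Lw=0$ on $\tilde\Sigma\setminus\tilde Y$.

For $\phi\in C_c^\infty(\tilde\Sigma\setminus\tilde Y)$, integration by parts gives $\int(|\nabla\phi|^2-W\phi^2)=\int w^2|\nabla(\phi/w)|^2$. Such functions are dense in $H^1(\tilde\Sigma)$, since points in a surface have zero capacity. Hence
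$$\int_{\tilde\Sigma}|\nabla\phi|^2-W\phi^2\ge0\qquad\text{for all }\phi\in H^1(\tilde\Sigma). \tag{7}$$
Taking $\phi=1$ and using (1) gives $2\pi\chi(\tilde\Sigma)\ge\int_{\tilde\Sigma} V>0$. Since $\tilde\Sigma$ is orientable, it is a sphere. So $\Sigma$ is a two-sided sphere or a one-sided $\mathbb{RP}^2$.

**The sphere $\tilde\Sigma$ has a Jacobi field.** Let $\lambda$ be the first eigenvalue of $-L$ acting on *functions* on $\Sigma$, with eigenfunction $\varphi>0$. Applying (7) to the lift of $\varphi$ gives $\lambda\ge0$.

Suppose that $\lambda>0$, and consider the tubes
$$U_t=\{\exp_xv:\ x\in\Sigma,\ v\perp T_x\Sigma,\ |v|\le t\varphi(x)\}.$$
The mean curvature of $\partial U_t$, taken as the divergence of the outward normal, is
$$-tL\varphi+O(t^2)=t\lambda\varphi+O(t^2).$$
So there is $t_0>0$ such that $U_t$ is strictly mean convex for $0<t\le t_0$.

For large $i$ we have $M_i\subset U_{t_0}$. Since $M_i\neq\Sigma$, the least $t$ with $M_i\subset U_t$ is positive. Then the minimal surface $M_i$ touches $\partial U_t$ from inside, contradicting the maximum principle. Hence $\lambda=0$, and $\varphi\nu$ is a nontrivial Jacobi field on $\tilde\Sigma$.

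**Conclusion.** If $\Sigma$ were two-sided, this Jacobi field would contradict bumpiness. So $\Sigma$ is an embedded minimal $\mathbb{RP}^2$, which proves the first assertion. Moreover, the immersed minimal sphere $\tilde\Sigma$ has a nontrivial Jacobi field, so $g$ is not strongly bumpy. Since strongly bumpy metrics are bumpy, this proves the second assertion. ∎
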